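# Avalanche generations and the failure of propagation of chaos in a mean-field neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large networks of integrate-and-fire neurons that exchange small Gaussian impulses have been conjectured to obey a McKean–Vlasov equation with rate-dependent drift and diffusion. This equation blows up when the network synchronizes, and Papadopoulos and Taillefumier singled out a unique physical continuation by requiring that interactions be conserved. We show that the conjecture is false for the network for which it was made, in which avalanches unfold generation by generation. The network follows the physical solution up to the first blowup, but if that blowup is a synchronous event, a strictly smaller fraction of the neurons takes part in it. A general rule for resolving avalanches yields the physical solution if and only if it never delivers a macroscopic batch of spikes at once. We identify the equation that the limit points do satisfy and show that it has a continuum of solutions, among which the Euler scheme oscillates. Finally, for initial laws that blow up immediately, we prove that the large-network limit is random, although the neurons receive independent noises.

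## 1. Introduction

### 1.1. Background

In a large excitatory network of integrate-and-fire neurons, one spike can set off an avalanche that involves a positive fraction of the population. In the classical model, where all impulses have the same size, this appears as a blowup of the mean-field equation [5].

Delarue, Inglis, Rubenthaler and Tanré [6] resolved avalanches by generations. Generation $0$ is the triggering neuron, and generation $k+1$ consists of the remaining neurons that are past threshold once the impulses of generations $0,\dots,k$ have been added. They proved that limit points of the network satisfy a jump condition, which defines physical solutions. For the version without reset, these solutions are unique under mild conditions [7], and time stepping converges through blowups [12]. The same jump condition can be obtained by dilating time [8].

In the models of computational neuroscience [4], the firing rate also enters the diffusion coefficient. Taillefumier and Whitman [18] introduced a network with this feature by making the impulses independent and Gaussian. Its formal limit is the delayed Poissonian mean-field (dPMF) equation
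$$\partial_tp=(\nu_1+\lambda_1f)\,\partial_xp+\tfrac12(\nu_2+\lambda_2f)\,\partial_x^2p+(f*P_\epsilon)\,\delta_\Lambda,\qquad p(t,0)=0,$$
where $f$ is the flux through zero. A time change unfolds the blowups of this equation [9, 15, 18], but different continuations have been proposed. Papadopoulos and Taillefumier [14] selected one by storing excess interactions in a buffer, so that none is lost. They proved that it is global and unique. We call it the *physical solution*.

### 1.2. Motivation

The ultimate reason to prefer one continuation is that the network produces it. Propagation of chaos toward dPMF dynamics is conjectured in [18, Section 2.2] and [14, Section 2.2]. In both papers, avalanches are organized in generations; see [18, Section 2.1] and [14, Remark 1].

We disprove this conjecture. Gaussian impulses have both signs, so a neuron can cross the threshold and come back while the impulses of one generation are being summed. This is harmless as long as generations are small. However, a generation is exactly the content of the buffer of [14], and that content is macroscopic during a synchronous event.

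The closest earlier observation is due to Song [16]. He showed that the prescribed order of an excitatory and an inhibitory volley can change the macroscopic response of a deterministic feedforward network. In our setting the impulses are exchangeable and the network creates the volleys itself. Our proofs do not use that work.

### 1.3. Results

Fix $\nu_1,\nu_2,\lambda_1,\lambda_2,\Lambda,\epsilon>0$ and a law $P_\epsilon$ on $[\epsilon,\infty)$ with a smooth density and finite variance.

**Definition 1.1.** The network has $K$ neurons, initially active at independent positions with law $p_0$ on $(0,\infty)$. Between avalanches, active neurons follow independent Wiener processes with drift $-\nu_1$ and variance $\nu_2$ per unit time. A neuron that reaches zero spikes, is refractory for an independent time with law $P_\epsilon$, and restarts at $\Lambda$.

Every spike joins a queue. While the queue is nonempty, the following step is repeated with no time elapsing. A batch of $n\ge1$ spikes leaves the queue, each active neuron is lowered by an independent $\mathcal N(n\lambda_1/K,n\lambda_2/K)$ variable, and the neurons now at or below zero spike.

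A *rule* chooses $n$ as a function of the past. The *generation rule* always takes the whole queue.

**Definition 1.2.** The law $p_0$ is *regular* if it has a density $ax+O(x^2)$ near zero, with $a\ge0$. It is *nonexplosive* if $a<2/\lambda_2$ and *explosive* if $a>2/\lambda_2$.

We assume throughout that $p_0$ is regular, so that the physical solution is well defined. We use the following notation.

- $F_*$ is the cumulative firing rate of the physical solution. A *full blowup* is a jump of $F_*$.
- $F^K(t)$ is the number of spikes per neuron in $[0,t]$.
- $B^K(t)$ is the size of the largest batch delivered in $[0,t]$.
- $\mu^K$ is the empirical measure of the paths $(X_{0^-},(X_t)_{t\ge0})$, with $X_t=0$ during refractory periods.

Paths carry the topology of local convergence in Lebesgue measure. It is weaker than the Skorokhod topologies, so our nonconvergence results hold for those as well. Almost sure statements refer to the construction of Section 2.3.

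**Theorem 1.3.** *Under the generation rule, the following hold almost surely.*

*(i) If $F_*$ has a jump in $[0,t)$, then no subsequence of $F^K$ converges to $F_*$ almost everywhere on $[0,t)$.*

*(ii) Suppose that $p_0$ is nonexplosive and that the first blowup of the physical solution, at time $T$, is full. Then $F^K\to F_*$ locally uniformly on $[0,T)$, but there is a deterministic $\delta>0$ such that*
$$\limsup_{K\to\infty}F^K(T+\delta)\le F_*(T)-\delta .$$

The deficit need not be small. Section 6 gives a regime in which the physical solution fires almost every neuron, while the network spares at least about one in eight. The next result says exactly how the model must be changed for the conjecture to hold.

**Theorem 1.4.** *Consider any rule, possibly depending on $K$. Almost surely, for every $t\in(0,\infty]$ and along every subsequence,*
$$F^K\to F_*\ \text{ a.e. on }[0,t)\quad\Longleftrightarrow\quad B^K(s)/K\to0\ \text{ for all }s<t .$$

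To describe the true limit points, we add to the inverse time change $\Psi$ of [14] a second unknown. This is the closed set $A$ of changed times at which the threshold is tested. Let $G=G[\Psi,A]$ be the resulting mean spike count, defined in Section 2.1. We show that under the generation rule every limit point solves the *cascade equations*
$$\nu_2\Psi(\sigma)=\sup_{0\le u\le\sigma}\big(u-\lambda_2G(u)\big),\tag{1.1}$$
$$\inf\big(A\cap(\sigma,\infty)\big)=\nu_2\Psi(\sigma)+\lambda_2G(\sigma).\tag{1.2}$$
The physical solution is the solution of (1.1) with $A=\mathbb R^+$. Thus the conservation principle of [14] does hold in the limit, but it does not determine the dynamics.

In fact, the cascade equations do not determine it either. Consider the *Euler network* with step $\Delta\in(0,\epsilon)$. Its thresholds are tested only at multiples of $\Delta$, and the spikes found at one test are delivered right after that test.

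**Theorem 1.5.** *Suppose that $p_0$ is nonexplosive and that $F_*$ has a jump. For each $\Delta$, the empirical measure of the Euler network converges almost surely to a deterministic law $\mu_\Delta$. As $\Delta\downarrow0$, the laws $\mu_\Delta$ do not converge. Their limit points form an uncountable compact connected set of laws of solutions to (1.1)–(1.2), none of which is physical.*

Our last theorem shows that the original network need not have any deterministic limit.

**Theorem 1.6.** *Suppose that $p_0$ is explosive and has a positive density on $(0,\infty)$. Under the generation rule, no subsequence of $\mu^K$ converges in probability to a deterministic law.*

By [17, Proposition 2.2], propagation of chaos then fails along every subsequence and for every candidate limit. This is an instance of what is called spontaneous stochasticity in singular dynamical systems [10].

### 1.4. Methodology and innovation

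The time change and equation (1.1) come from [14, 18]. We pass to the limit pathwise, through the empirical measure of the driving noises, in the spirit of Tanaka [19]. That discrete monitoring of a barrier misses crossings is classical [3]. What is new here is that the monitoring times solve a self-consistent equation and do not become dense in the limit.

Theorems 1.3 and 1.4 follow by comparing discrete with continuous monitoring. Theorem 1.5 rests on an intermediate value argument in the step $\Delta$. For Theorem 1.6, we show that the map from past generation sizes to the next one is monotone near every increasing geometric sequence. The proof combines total positivity [11] with an integral operator familiar from the persistence of autoregressive sequences [1]. Monotonicity allows fluctuations of the first few generations to persist up to the macroscopic scale.

### 1.5. Structure of the manuscript

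Section 2 identifies the limit points. Section 3 proves Theorems 1.3 and 1.4. Sections 4 and 5 prove Theorems 1.5 and 1.6. Section 6 quantifies the effects in an example and states what remains open. Section 7 contains the proofs of three lemmas.

## 2. The network in the time-changed picture

### 2.1. Schedules

**Definition 2.1.** A *schedule* is a pair $(\Psi,A)$ with the following properties. The function $\Psi:\mathbb R^+\to\mathbb R^+$ is nondecreasing and $(1/\nu_2)$-Lipschitz, with
$$\Psi(0)=0,\qquad \Psi(\sigma)\ge\frac{\sigma-\lambda_2}{\nu_2+\lambda_2/\epsilon}.$$
The set $A\subset\mathbb R^+$ is closed, contains $0$, and satisfies
$$d_A(\sigma):=\inf\big(A\cap(\sigma,\infty)\big)-\sigma\le\lambda_2+\nu_2\epsilon .$$
The points of $A$ are called *tests*, and the components of its complement are called *gaps*.

Schedules converge when $\Psi$ and $\operatorname{dist}(\cdot,A)$ converge locally uniformly. They form a compact metrizable space. Set
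$$\Phi(t)=\sup\{\sigma:\Psi(\sigma)\le t\},\qquad M(\sigma)=\nu_1\Psi(\sigma)+\frac{\lambda_1}{\lambda_2}\big(\sigma-\nu_2\Psi(\sigma)\big).$$
The slope of $M$ lies between $\nu_1/\nu_2$ and $\lambda_1/\lambda_2$.

If $(\Psi_j,A_j)\to(\Psi,A)$ and $t_j\to t$, then $\limsup\Phi_j(t_j)\le\Phi(t)$, with convergence if $t>0$ is a continuity point of $\Phi$. Also $d_{A_j}\to d_A$, except possibly at the left endpoints of the gaps of $A$.

The randomness of one neuron is $\omega=(x_0,W,s_1,s_2,\dots)$. Its components are independent: $x_0$ has law $p_0$, $W$ is a Wiener process, and each $s_n$ has law $P_\epsilon$. Put $\rho_0=0$ and $x_n=\Lambda$ for $n\ge1$. Define recursively
$$Y^n_\sigma=x_n-M(\sigma)+M(\rho_n)+W_\sigma-W_{\rho_n},$$
$$\tau_{n+1}=\inf\{\sigma\in A:\sigma\ge\rho_n,\ Y^n_\sigma\le0\},\qquad \rho_{n+1}=\Phi\big(\Psi(\tau_{n+1})+s_{n+1}\big).$$
The $\tau_n$ are the spike times and the $\rho_n$ are the reset times. The path in original time has $X_{0^-}=x_0$ and $X_t=Y^n_{\Phi(t)}$ when $\rho_n\le\Phi(t)<\tau_{n+1}$. At all other times $X_t=0$.

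We denote the law of this path by $\mu[\Psi,A]$ and set
$$G[\Psi,A](\sigma)=\mathbb E\,\#\{n:\tau_n\le\sigma\}.$$
The count inside the expectation is at most $1+\Psi(\sigma)/\epsilon$. It is *causal*: it depends only on the restriction of the schedule to $[0,\sigma]$.

The following lemma is proved in Section 7.1.

**Lemma 2.2.** *Fix a schedule $(\Psi,A)$. For almost every $\omega$, whenever $(\Psi_j,A_j,\omega_j)\to(\Psi,A,\omega)$, all spike and reset times converge, and $X_t$ converges for almost every $t$.*

By dominated convergence, $\mu[\Psi,A]$ is continuous in the schedule. So is $G[\Psi,A]$, in the sense of convergence at continuity points.

### 2.2. Conservative, physical and cascade solutions

Given $\Psi$ and a nondecreasing right-continuous $G$ with $G(0)=0$, put
$$Q(\sigma)=\nu_2\Psi(\sigma)+\lambda_2G(\sigma)-\sigma .$$
This is $\lambda_2$ times the excess function of [14]. Under (1.1), we have $Q\ge0$, and $\Psi$ is constant on a right neighborhood of every point where $Q>0$. In particular $Q(\Phi(t))=0$, so that
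$$F(t):=G(\Phi(t))=\big(\Phi(t)-\nu_2t\big)/\lambda_2 .\tag{2.1}$$

**Definition 2.3.** A schedule is a *conservative solution* if (1.1) holds with $G=G[\Psi,A]$ and $d_A\le Q$. It is a *cascade solution* if moreover $d_A=Q$, which is (1.2).

For a conservative solution, $\{Q=0\}\subset A$ and $\Psi$ is constant on each gap.

We use two facts from [14, Proposition 3.3, Theorem 3.8 and its proof]. Both apply to every regular $p_0$.

**(P1)** For every $\Psi$, the function $G[\Psi,\mathbb R^+]$ is $C^1$ on $\mathbb R^+$, with derivative $a/2$ at zero.

**(P2)** Equation (1.1) with $G=G[\Psi,\mathbb R^+]$ has a solution $\Psi_*$, which is unique on every interval $[0,\sigma]$.

This is the physical solution, and we mark the associated objects with a star. Its first blowup occurs at $T=\Psi_*(S)$, where
$$S=\inf\{\sigma:\lambda_2G_*'(\sigma)\ge1\}.$$
If $p_0$ is nonexplosive, then $S>0$. On $[0,S)$ we have $Q_*=0$, and $\Psi_*$ is strictly increasing.

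### 2.3. Limit points of the network

Give neuron $i$ an independent copy $\omega^i$ of $\omega$, the same for all $K$. Run the network on a clock $\sigma$ that advances at rate $\nu_2$ between avalanches, and by $n\lambda_2/K$ when a batch of size $n$ is delivered. Neuron $i$ reads its noise from $W^i$ on this clock. By the strong Markov property, this realizes Definition 1.1.

Let $\Psi^K(\sigma)$ be the original time, and let $A^K$ be the complement of the open intervals occupied by batches. A batch contains at most $K$ spikes, and a neuron spikes at most $1+t/\epsilon$ times in $[0,t]$. Hence $(\Psi^K,A^K)$ is a schedule. The path of neuron $i$ is the one built in Section 2.1 from this schedule and $\omega^i$.

Let $G^K$ be the empirical spike count on the new clock. Then $Q^K(\sigma)$ is the clock time needed to deliver all pending spikes. It is nonnegative, and $\Psi^K$ increases only when it vanishes, so (1.1) holds for $(\Psi^K,G^K)$. Moreover $d_{A^K}\le Q^K$, with equality under the generation rule.

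**Proposition 2.1.** *Almost surely, every limit point $(\Psi,A)$ of $(\Psi^K,A^K)$ is a conservative solution. Under the generation rule it is a cascade solution. Along the corresponding subsequence, $\mu^K\to\mu[\Psi,A]$ and $F^K\to F$ almost everywhere. Moreover, the set of cascade solutions is compact.*

*Proof.* Work on the almost sure event that $K^{-1}\sum_{i\le K}\delta_{\omega^i}$ converges weakly to the law of $\omega$. This event does not involve any schedule.

Fix an outcome in this event and a convergent subsequence of schedules. Lemma 2.2 is the hypothesis of the extended continuous mapping theorem [2, Theorem 5.5]. It follows that $\mu^K\to\mu[\Psi,A]$, and that $G^K\to G=G[\Psi,A]$ at continuity points.

For a nondecreasing count, the supremum in (1.1) is within $\eta$ of the maximum over any grid of mesh $\eta$ that contains $0$. Taking grids of continuity points of $G$ shows that (1.1) passes to the limit.

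Next, $Q^K\to Q$ and $d_{A^K}\to d_A$ outside a countable set. Both limits are right-continuous, so the inequality or equality between them holds everywhere. The convergence of $F^K$ follows from (2.1).

The same argument, applied to a convergent sequence of cascade solutions, shows that they form a closed set. ∎

## 3. Comparison with the physical solution

### 3.1. The effect of a gap

**Lemma 3.1.** *Let $(\Psi,A)$ be a schedule with $[0,\sigma_0]\subset A$. Let $\sigma_1>\sigma_0$ satisfy $\Psi(\sigma_1)<\Psi(\sigma_0)+\epsilon$. Write $G=G[\Psi,A]$ and $G^c=G[\Psi,\mathbb R^+]$.*

*(i) For $\sigma\le\sigma_1$ we have $G(\sigma)\le G^c(\sigma)$, with equality if and only if $[0,\sigma]\subset A$.*

*(ii) As measures on $(\sigma_0,\sigma_1]$, we have $dG\ge\mathbf 1_A\,dG^c$.*

*Proof.* Drive both dynamics by the same $\omega$. They agree up to $\sigma_0$, and a neuron that spikes after $\sigma_0$ is not reset by $\sigma_1$. So only the first spike times after $\sigma_0$ matter. Call them $\tau$ and $\tau^c$.

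We have $\tau\ge\tau^c$, with equality if $\tau^c\in A$. This gives (ii) and the inequality in (i).

If $[0,\sigma]\not\subset A$, then $A$ misses an open interval $I\subset(\sigma_0,\sigma)$. With positive probability, $Y^0$ is positive on $[0,\sigma]\setminus I$ and negative somewhere in $I$. On this event $\tau^c\le\sigma<\tau$, so the inequality is strict. ∎

**Lemma 3.2.** *If $F_*$ jumps at $t$, then $Q_*$ is not identically zero on $(\Phi_*(t^-),\Phi_*(t))$. Here $\Phi_*(0^-)=0$.*

*Proof.* Put $\sigma_0=\Phi_*(t^-)$. On the interval in question there are no resets, and $M'=\lambda_1/\lambda_2$. Let $q$ be the subprobability law of the active neurons at $\sigma_0$. Then
$$G_*'(\sigma_0+u)=\int_0^\infty\frac{x}{\sqrt{2\pi u^3}}\exp\Big(-\frac{(x-\lambda_1u/\lambda_2)^2}{2u}\Big)\,q(dx).$$
The right side is analytic and integrable on $u\in(0,\infty)$. It therefore cannot equal $1/\lambda_2$ on an interval, as $Q_*=0$ would require. ∎

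**Proposition 3.1.** *If a conservative solution satisfies $F=F_*$ on $[0,s]$, then $[0,\Phi(s)]\subset A$.*

*Proof.* By (2.1), $\Psi=\Psi_*$ on $[0,\Phi(s)]$. Suppose that $\sigma_0=\sup\{\sigma:[0,\sigma]\subset A\}$ is smaller than $\Phi(s)$. Put $s_1=\min(s,\Psi(\sigma_0)+\epsilon/2)$, so that $\Phi(s_1)>\sigma_0$. Lemma 3.1 and causality give
$$F(s_1)=G(\Phi(s_1))<G^c(\Phi(s_1))=F_*(s_1),$$
a contradiction. ∎

*Proof of Theorem 1.4.* By compactness, we may assume that $(\Psi^K,A^K)$ converges along the subsequence, to a conservative solution $(\Psi,A)$.

Suppose that $B^K(s)/K\to0$ for all $s<t$. Then $A$ contains every $\sigma$ with $\Psi(\sigma)<t$. By causality and (P2), $\Psi=\Psi_*$ on that set. Hence $F=F_*$ on $[0,t)$.

Conversely, suppose that $\limsup B^K(s)/K>0$ for some $s<t$. The intervals occupied by the largest batches then accumulate on an open interval that is disjoint from $A$ and on which $\Psi\le s$. By Proposition 3.1, $F$ and $F_*$ differ somewhere on $[0,s]$. By right-continuity, they differ on a subset of $[0,t)$ of positive measure. ∎

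*Proof of Theorem 1.3(i).* Otherwise some cascade solution has $F=F_*$ on $[0,t)$. Let $s<t$ be a jump time of $F_*$. By Proposition 3.1, $Q_*=Q=d_A=0$ on $[0,\Phi_*(s))$. This contradicts Lemma 3.2. ∎

### 3.2. The first blowup

We first exclude gaps that would appear spontaneously before $S$.

**Proposition 3.2.** *Every conservative solution satisfies $[0,S]\subset A$ and $\Psi=\Psi_*$ on $[0,S]$.*

*Proof.* Let $\sigma_0=\sup\{\sigma:[0,\sigma]\subset A\}$. By (P2), $\Psi=\Psi_*$ up to $\sigma_0$. Suppose that $\sigma_0<S$.

By (P1) and causality, $\lambda_2(G^c)'<1$ on some interval $[\sigma_0,\sigma_1]$ to which Lemma 3.1 applies. On this interval consider
$$E(\sigma)=Q(\sigma)+\lambda_2\big(G^c(\sigma)-G(\sigma)\big)=\nu_2\Psi(\sigma)+\lambda_2G^c(\sigma)-\sigma .$$
The function $E$ is Lipschitz, satisfies $E\ge Q\ge0$, and has $E(\sigma_0)=Q_*(\sigma_0)=0$.

Almost everywhere on $\{Q>0\}$ we have $\Psi'=0$, so $E'=\lambda_2(G^c)'-1<0$. Almost everywhere on $\{Q=0\}$ we have $Q'=0$, because $Q$ is nonnegative and of bounded variation. Since $\{Q=0\}\subset A$, Lemma 3.1(ii) gives
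$$E'=\lambda_2\big((G^c)'-G'\big)\le0$$
almost everywhere on that set.

Hence $E=0$, and so $d_A=Q=0$ on $[\sigma_0,\sigma_1]$. This contradicts the definition of $\sigma_0$. ∎

*Proof of Theorem 1.3(ii).* By Proposition 3.2, every limit point has $F=F_*$ on $[0,T)$. The functions $F^K$ are monotone and $F_*$ is continuous there, so the convergence is locally uniform.

Let $U=\Phi_*(T)>S$. We claim that every cascade solution satisfies $\Psi(U)>T$. If not, then $\Psi=\Psi_*$ on $[0,U]$, and $Q(U)\ge0=Q_*(U)$ gives $G(U)\ge G^c(U)$. Lemma 3.1 then forces $[0,U]\subset A$. Thus $Q_*=Q=d_A=0$ on $[S,U)$, contrary to Lemma 3.2.

By compactness, there is $\delta>0$ such that $\Psi(U-\lambda_2\delta)>T+\delta$ for all cascade solutions. Almost surely, it follows that $\Phi^K(T+\delta)<U-\lambda_2\delta$ for all large $K$. By (2.1), this gives $F^K(T+\delta)<F_*(T)-\delta$. ∎

**Remark 1.** The hypothesis of (ii) holds, for example, when $\nu_1/\nu_2=\lambda_1/\lambda_2$ and $p_0$ is a point mass close to zero. Until the first reset, $G_*'$ is then an inverse Gaussian density that crosses $1/\lambda_2$ with positive slope. In this example $T<\epsilon$, so the refractory law plays no role. The counterexample therefore also covers the fixed refractory period of [18].

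## 4. Nonuniqueness via time stepping

The set $A$ is defined on the changed clock, but it can be observed in original time. The next lemma is proved in Section 7.2.

**Lemma 4.1.** *Among conservative solutions, $\mu[\Psi,A]$ determines $\Psi$, and it determines $A\cap[\Phi(s),\infty)$ for every $s>0$. If $p_0$ has a positive density on $(0,\infty)$, it determines all of $A$.*

*Proof of Theorem 1.5.* We proceed in four steps.

(i) *Fixed step.* On the clock of Section 2.3, the Euler network has $A=\{\sigma_k\}_{k\ge0}$, where
$$\sigma_0=0,\qquad\sigma_{k+1}=(k+1)\nu_2\Delta+\lambda_2G(\sigma_k)\tag{4.1}$$
and $G$ is the empirical count. The function $\Psi$ is constant on $[\sigma_k,\sigma_{k+1}-\nu_2\Delta]$ and has slope $1/\nu_2$ on the rest of the gap. Consequently (1.1) holds, and
$$Q\le d_A\le Q+\nu_2\Delta.\tag{4.2}$$

By causality, the same recursion with $G=G[\Psi,A]$ defines a unique schedule $(\Psi_\Delta,A_\Delta)$, with tests $\sigma_k(\Delta)$. It also satisfies (1.1) and (4.2).

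Counts are constant between tests, and tests are at least $\nu_2\Delta$ apart. Hence (4.1) passes to the limit as in Proposition 2.1, both when $K\to\infty$ and when $\Delta$ tends to a positive value. By uniqueness, the network converges to $\mu_\Delta=\mu[\Psi_\Delta,A_\Delta]$. For the same reason, $(\Psi_\Delta,A_\Delta)$ and each $\sigma_k(\Delta)$ are continuous in $\Delta$.

(ii) *The limit set.* Let $\Gamma$ be the set of limit points of $(\Psi_\Delta,A_\Delta)$ as $\Delta\downarrow0$. It is the limit set of a continuous curve in a compact metric space, so it is nonempty, compact and connected. By (4.2), it consists of cascade solutions.

Each of these has a gap. Otherwise it would be the physical solution, with $Q_*=0$ everywhere, contrary to Lemma 3.2.

(iii) *Every $\sigma>0$ is a test for some element of $\Gamma$.* We have $G[\Psi,A](u)\to0$ as $u\downarrow0$, uniformly over schedules. By induction in (4.1), $\sigma_k(\Delta)\to0$ as $\Delta\downarrow0$ for each fixed $k$.

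Given $\Delta_0\in(0,\epsilon)$, choose $k$ such that $\sigma_k(\Delta_0)>\sigma$. The intermediate value theorem provides $\Delta<\Delta_0$ with $\sigma_k(\Delta)=\sigma$. Let $\Delta_0\downarrow0$ and extract a limit.

(iv) *Conclusion.* Apply (iii) to a point in a gap of one element of $\Gamma$. This shows that $\Gamma$ has at least two elements. Being connected, it is uncountable.

Since $S>0$, Proposition 3.2 and Lemma 4.1 show that the continuous map $(\Psi,A)\mapsto\mu[\Psi,A]$ is injective on conservative solutions. The image of $\Gamma$ is the limit set of $\mu_\Delta$, and it has the stated properties. ∎

## 5. Random limits for explosive initial laws

### 5.1. The scale-invariant cascade

Let $W$ be a Wiener process. For $h_1,\dots,h_k>0$, put
$$Z_k=\max_{0\le j\le k}W_{h_1+\dots+h_j},\qquad m(h_1,\dots,h_k)=\tfrac12\,\mathbb E\big[Z_k^2-Z_{k-1}^2\big].$$
This is the mass removed at the $k$th test when driftless particles start with density $x$ on $(0,\infty)$ and the gaps have lengths $h_j$. The function $m$ is homogeneous of degree one. Its key property is proved in Section 7.3.

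**Lemma 5.1.** *For every $r>1$ there is $\eta>0$ such that, for all $k$, all partial derivatives of $m(h_1,\dots,h_k)$ are positive whenever*
$$\big|\log\big(h_{j+1}/(rh_j)\big)\big|\le2\eta\qquad\text{for }1\le j<k .$$

Assume now that $\lambda_2a>2$. The function
$$\beta(r)=\tfrac12\,\mathbb E\Big[\Big(\sup_{j\le0}W_{r^j}\Big)^2\Big]$$
is continuous on $(1,\infty)$, is at most $1/2$, and tends to $1/2$ as $r\downarrow1$. We may therefore fix $r>1$ with $\lambda_2a\beta(r)=r$. We also fix $\eta$ as in Lemma 5.1, with $4\eta<\log r$.

We need two estimates. For the first, consider a neuron tested on a closed subset of $[0,c_0]$ containing $0$, and then at times $c_1<\dots<c_k\le1$ with $c_1>c_0$. Let $h_j=c_j-c_{j-1}$. The probability $\pi_k$ that its first spike occurs at $c_k$ satisfies
$$\pi_k=a\,m(h_1,\dots,h_k)+O\big(c_k^{3/2}+\sqrt{c_0c_k}\big),\tag{5.1}$$
uniformly in $k$ and in the tests.

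Indeed, the neuron has spiked by $c_k$ exactly when $x_0$ is at most the maximum of $M-W$ over the tests. This maximum differs from $\max_{0\le j\le k}(W_{c_0}-W_{c_j})$ by at most $Cc_k+2\sup_{[0,c_0]}|W|$. Since $p_0((0,z])=az^2/2+O(z^3)$ for all $z\ge0$, the probability of having spiked is
$$\tfrac a2\,\mathbb EZ_k^2+O\big(c_k^{3/2}+\sqrt{c_0c_k}\big).$$
Subtracting the same estimate for $k-1$ gives (5.1).

The second estimate is that, for $\delta>0$,
$$\lambda_2a\,m(\delta r,\dots,\delta r^k)=\delta r^{k+1}\big(1+O(r^{-k/2})\big).\tag{5.2}$$
To see this, set $b_j=\delta r^{j+1}/(r-1)$ for $j\in\mathbb Z$, so that $b_j-b_{j-1}=\delta r^j$. By scaling,
$$\tfrac12\,\mathbb E\Big[\Big(\sup_{j\le k}W_{b_j}\Big)^2\Big]=\beta(r)b_k .$$
This supremum differs from $\max_{0\le j\le k}(W_{b_j}-W_{b_0})$ by at most $2\sup_{[0,b_0]}|W|$. Hence $m(\delta r,\dots,\delta r^k)=\beta(r)\delta r^k+O(\sqrt{b_0b_k})$, which is (5.2).

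### 5.2. The first generations are remembered

Let $\sigma_0$ be the clock time of the first spike in the network. Let $n_k$ be the size of generation $k$ in the avalanche that it triggers.

**Proposition 5.1.** *There are $\zeta>0$ and $n_*\ge1$ with the following property. For every real $n\ge n_*$, with $\delta=\lambda_2n/K$, the event*
$$\mathcal E^K_n=\Big\{\sigma_0\le1/K,\ \text{ and }\ \big|\log\big(n_k/(nr^k)\big)\big|\le\eta\ \text{ for all }k\ge1\text{ with }\delta r^k\le\zeta\Big\}$$
*satisfies $\liminf_K\mathbb P[\mathcal E^K_n]>0$.*

*Proof.* The tests of the avalanche occur at $c_0=\sigma_0+\lambda_2/K$ and at $c_k=c_{k-1}+h_k$, where $h_k=\lambda_2n_k/K$.

Condition on $\sigma_0,n_1,\dots,n_k$. The schedule up to $c_k$ is then known. The neurons that have not spiked are independent, each conditioned on having passed the tests before $c_k$. Thus $n_{k+1}$ is conditionally binomial. For small $c_k$, its number of trials is $K(1+O(c_k))$ and its mean is $K\pi_k(1+O(c_k))$.

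(i) *Propagation.* Put $y_k=\max_{1\le j\le k}|\log(h_j/(\delta r^j))|$. Suppose that $\sigma_0\le1/K$, that $y_k\le\eta$ and that $\delta r^k\le\zeta$. Then $c_0\le C\delta$ and $c_k\le C\delta r^k$. In this step, constants do not depend on $n$, $k$ or $K$.

Lemma 5.1 applies throughout the box $\prod_j[e^{-\eta}\delta r^j,e^\eta\delta r^j]$. With homogeneity, it gives
$$e^{-y_k}\le\frac{m(h_1,\dots,h_k)}{m(\delta r,\dots,\delta r^k)}\le e^{y_k}.$$
Take $k\ge N$, with $N$ large and $\zeta$ small. By (5.1) and (5.2), the conditional mean $\bar n_{k+1}$ of $n_{k+1}$ satisfies
$$\big|\log\big(\bar n_{k+1}/(nr^{k+1})\big)\big|\le y_k+C\big(\sqrt{\delta r^k}+r^{-k/2}\big).$$
In particular $\bar n_{k+1}\ge r^k/C$. By Chebyshev's inequality, $|n_{k+1}/\bar n_{k+1}-1|\le r^{-k/3}$ outside an event of conditional probability at most $Cr^{-k/3}$. In that case
$$y_{k+1}\le y_k+C\big(\sqrt{\delta r^k}+r^{-k/3}\big).$$

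Summed over all $k\ge N$ with $\delta r^k\le\zeta$, these increments total at most $C(\sqrt\zeta+r^{-N/3})$. Fix $N$ and $\zeta$ so that this total is at most $\eta/2$ and the failure probabilities sum to at most $1/2$. Given any history with $\sigma_0\le1/K$ and $y_N\le\eta/2$, the event $\mathcal E_n^K$ then has conditional probability at least $1/2$.

(ii) *Initiation.* Choose $n_*$ so large that, for $n\ge n_*$, the values $n_j=\lceil nr^j\rceil$ for $j\le N$ give $y_N\le\eta/2$. It remains to bound below the probability of these values together with $\sigma_0\le1/K$. Constants may now depend on $n$.

As in the proof of (5.1), the path $Y^0$ hits zero by time $\sigma$ with probability $a\sigma/2+O(\sigma^{3/2})$. Hence $\mathbb P[\sigma_0\le1/K]\to1-e^{-a/2}$.

Set $c_{-1}=\sigma_0$. Along the prescribed history, for $0\le k<N$, we have $c_k\le C/K$ and $c_k-c_{k-1}\ge\lambda_2/K$. A path that first hits zero in $(c_{k-1},c_k]$ is nonpositive at $c_k$ with probability at least $1/2$, because the drift is negative. Therefore $1/C\le K\pi_k\le C$ for large $K$.

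By the Poisson approximation, each of the $N$ binomial variables takes its prescribed value with conditional probability bounded away from zero. ∎

*Proof of Theorem 1.6.* Suppose that $\mu^K$ converges in probability to a deterministic law $\mu$ along a subsequence. Passing to a further subsequence, we may assume that the convergence is almost sure and that $\log K$ converges modulo $\log r$.

Fix $n\ge n_*$. By Proposition 5.1, with positive probability $\mathcal E_n^K$ occurs infinitely often along this subsequence. Choose such an outcome for which also $\mu^K\to\mu$ and Proposition 2.1 applies. Extract a limit $(\Psi_n,A_n)$ along the values of $K$ for which $\mathcal E^K_n$ occurs. It is a cascade solution with $\mu[\Psi_n,A_n]=\mu$.

On $\mathcal E^K_n$, the consecutive tests satisfy
$$c_k=e^{\theta_k}\,\frac{\lambda_2n\,r^{k+1}}{(r-1)K}+O(1/K),\qquad|\theta_k|\le\eta,$$
as long as $\delta r^k\le\zeta$. Hence there are $\zeta',\varrho>0$, independent of $n$, such that
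$$\emptyset\ne A_n\cap(0,\zeta']\subset\{\varrho\,n\,e^\theta r^j:|\theta|\le\eta,\ j\in\mathbb Z\}.$$
Since $4\eta<\log r$, the right sides for $n=n_*$ and $n=n_*\sqrt r$ are disjoint. We have found two cascade solutions with different sets of tests and the same law. This contradicts Lemma 4.1. ∎

## 6. Complementary results

### 6.1. The size of the discrepancy

The following example shows that the deficit in Theorem 1.3 can be large. It also shows that the oscillation in Theorem 1.5 can be seen in the spike count itself. Let $F_\Delta$ be the cumulative rate under $\mu_\Delta$.

**Proposition 6.1.** *Take $\lambda_2=1$, $\lambda_1=\theta^2$ and $p_0=\delta_{\theta^2}$, with the other parameters fixed. As $\theta\downarrow0$, we have $F_*(\theta)\to1$, whereas under the generation rule*
$$\limsup_{K\to\infty}F^K(\theta)\le7/8+o(1)\quad\text{almost surely.}$$
*Moreover, for all small $\theta$,*
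$$\liminf_{\Delta\downarrow0}F_\Delta(\theta)\le0.805<0.81\le\limsup_{\Delta\downarrow0}F_\Delta(\theta).$$

*Proof.* The first claim holds because $\Phi_*(\theta)\ge\nu_2\theta$, and $Y^0$ hits zero by that time with probability tending to one.

Now take one cascade solution for each $\theta$. On $[0,\Phi(2\theta)]$ there are no resets, and $\Psi$ and $M$ are uniformly $o(1)$. Consider tests $b=b(\theta)\to0$ with $\Psi(b)\le\theta^2/\nu_2$. Equation (1.2) gives $G(b^-)\le b$, so
$$G(b)=\mathbb P[W_b\le-\theta^2]+o(1).\tag{6.1}$$

After extracting a subsequence, we can always find such tests with $G(b)\to\varphi\in(0,1/2]$. Try the last test in $[0,\theta^2]$. If $G$ tends to zero there, use $b=\inf(A\cap(\theta^2,\infty))$ instead. This tends to zero by (1.2) and has $\Psi(b)=\Psi(\theta^2)$, and (6.1) gives $\varphi=1/2$.

The fraction $1-\varphi$ of neurons that survive $b$ continue asymptotically as Wiener processes started at zero. By (1.2), the next two tests converge to $c_1=\varphi$ and $c_2=(1+\varphi)/2$.

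For $s_1<s_2<s_3$ and $\alpha_{ij}=\arcsin\sqrt{s_i/s_j}$, the Gaussian orthant formula reads
$$\mathbb P[W_{s_1}>0,\ W_{s_2}>0,\ \pm W_{s_3}>0]=\frac18+\frac{\alpha_{12}\pm\alpha_{13}\pm\alpha_{23}}{4\pi}.\tag{6.2}$$
Testing continuously after $c_2$ can only remove more neurons. The reflection principle and (6.2) therefore give, for fixed $\sigma>c_2$,
$$1-G\big(\sigma\wedge\Phi(2\theta)\big)\ge\frac{1-\varphi}{2\pi}\Big(\arcsin\sqrt{c_1/\sigma}+\arcsin\sqrt{c_2/\sigma}\Big)-o(1).\tag{6.3}$$
At $\sigma=1$, the main term is at least $(1-\varphi)(\sqrt\varphi+\pi/4+\varphi/2)/(2\pi)$. This is at least $1/8$ for $\varphi\le1/2$. Since $\Phi(2\theta)\le1+o(1)$, we obtain $F(2\theta)\le7/8+o(1)$ uniformly over cascade solutions. Proposition 2.1 then gives the second claim.

By step (iii) in the proof of Theorem 1.5, we may prescribe one test $b$ for a limit point of the Euler scheme.

First choose $b$ with $\mathbb P[W_b\le-\theta^2]=1/4$, so that $\varphi=1/4$. At $\sigma=0.805$ the main term of (6.3) is $0.1992\ldots$, which exceeds $1-\sigma$. If $\Phi(2\theta)\ge\sigma$, this would contradict the bound $\sigma-G(\sigma)\le2\nu_2\theta$ given by (1.1). Hence $F(2\theta)<0.805$.

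Next choose $b=\theta^2$, so that $\varphi=1/2$. The next three tests converge to $1/2$, $3/4$ and
$$c_3=1-\tfrac12\Big(\tfrac14+\tfrac1{2\pi}\arcsin\sqrt{2/3}\Big)=0.7989\ldots$$
By (6.2), the count at the third test converges to $0.8106\ldots$. These tests all occur at the original time $\Psi(b)<\theta/2$, so $F(\theta/2)>0.81$.

The last claim follows from these two limit points and the monotonicity of $F_\Delta$. ∎

### 6.2. What remains open

For nonexplosive initial laws, we have shown that the network does not converge to the physical solution and that the cascade equations have a continuum of solutions. We have not shown that the network chooses among these at random, although we expect it does. The proof of Theorem 1.6 relies on geometric growth from the first generation on. A blowup at a positive time begins at criticality, where that argument does not apply.

## 7. Proofs

### 7.1. Continuity of the single-neuron dynamics

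*Proof of Lemma 2.2.* We first show that almost surely, for all $n$ and all rational $b$, the minimum of $Y^n$ over $A\cap[\rho_n,b]$ is not zero.

Condition on the past at the stopping time $\rho_n$, and consider
$$\chi(c)=\min_{u\in A\cap[\rho_n,b]}\big(Y^n_u+c(u-\rho_n)\big).$$
Since $Y^n_{\rho_n}>0$, the equality $\chi(c)=0$ implies $\chi(c')>0$ for $c'>c$. The events $\{\chi(c)=0\}$ are thus disjoint, and one of them is null. By the Cameron–Martin theorem, $\{\chi(0)=0\}$ is null as well.

Almost surely, each $\tau_n$ is finite, because the drift is negative and $A$ is unbounded. Also $\Psi(\tau_n)+s_n$ is almost surely a continuity point of $\Phi$, because $s_n$ has a density and is independent of $\tau_n$. Fix $\omega$ with all these properties.

We argue by induction on $n$, marking the approximating objects with $j$. Suppose that $\rho_n^j\to\rho_n$, so that $Y^{n,j}\to Y^n$ locally uniformly.

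Every finite limit point of $\tau^j_{n+1}$ is a point of $A\cap[\rho_n,\infty)$ at which $Y^n\le0$. Hence $\liminf\tau^j_{n+1}\ge\tau_{n+1}$.

For rational $b>\tau_{n+1}$, there is $u\in A\cap(\rho_n,b]$ with $Y^n_u<0$. Approximating $u$ by points of $A_j$ gives $\limsup\tau^j_{n+1}\le b$.

Thus $\tau^j_{n+1}\to\tau_{n+1}$, and then $\rho^j_{n+1}\to\rho_{n+1}$. Finally, $X_t$ converges whenever $\Phi$ is continuous at $t>0$ and $\Phi(t)$ is neither a spike time nor a reset time. This excludes only countably many $t$. ∎

### 7.2. Recovering the schedule from the law

*Proof of Lemma 4.1.* For a conservative solution, $\Phi(t)\in A$ for all $t$. The path $X$ is therefore right-continuous, positive when the neuron is active, and zero on one interval for each spike. Its law determines $F$, and hence $\Phi$, $\Psi$ and $M$.

Fix $0<s<t<s+\epsilon$, and put $\ell=\Phi(t)-\Phi(s)$. Let $A'\subset[0,1]$ be the affine image of $A\cap[\Phi(s),\Phi(t)]$. It suffices to recover $A'$.

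A neuron that is active at both $s$ and $t$ has not spiked in between. Given $X_s=x>0$, the density of $X_t$ at $y>0$ is therefore a known Gaussian density multiplied by $1-\pi(x,y)$, where
$$\pi(x,y)=\mathbb P\big[x(1-v)+yv+\sqrt\ell\,W^\circ_v+e(v)\le0\ \text{ for some }v\in A'\big].$$
Here $W^\circ$ is a standard Brownian bridge, and $e$ is bounded and deterministic.

The law of $X_s$ dominates a measure with a positive density on $(0,\infty)$, coming from the paths that have never touched zero. So $\mu[\Psi,A]$ determines $\pi$ almost everywhere.

Fix $u\in(0,1)$ and set $w(v)=u(1-v)+(1-u)v$. For a bounded centered Gaussian process with maximal variance $V$, one has $L^{-2}\log\mathbb P[\sup\ge L]\to-1/(2V)$ as $L\to\infty$ [13]. Applying this to $-\sqrt\ell\,W^\circ_v/w(v)$ on $A'$ gives
$$-\lim_{L\to\infty}L^{-2}\log\pi\big(Lu+O(1),\,L(1-u)+O(1)\big)=\min_{v\in A'}\frac{w(v)^2}{2\ell\,v(1-v)}.$$
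Bounded shifts are allowed on the left, so knowing $\pi$ almost everywhere determines this limit.

Finally, $w(v)^2\ge4u(1-u)v(1-v)$, with equality only at $v=u$. The limit thus equals $2u(1-u)/\ell$ if and only if $u\in A'$.

If $p_0$ has a positive density, the same argument applies with $s=0^-$ and $\Phi(0^-)=0$. ∎

### 7.3. Monotonicity of the cascade map

*Proof of Lemma 5.1.* We proceed in five steps.

(i) *Reduction to logarithmic derivatives.* Let $\mathsf H_h$ denote convolution with the centered Gaussian law of variance $h$. Define forward profiles and backward probabilities by
$$u_0(x)=x,\qquad u_j=\mathsf H_{h_j}\big(u_{j-1}\mathbf 1_{(0,\infty)}\big),$$
$$\kappa_{k-1}=\mathsf H_{h_k}\mathbf 1_{(-\infty,0]},\qquad\kappa_{j-1}=\mathsf H_{h_j}\big(\kappa_j\mathbf 1_{(0,\infty)}\big).$$
Each $u_j$ is nondecreasing, and $m=\int_0^\infty u_j\kappa_j$ for $0\le j<k$. Write $\partial_j=\partial/\partial h_j$. By the heat equation,
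$$\partial_{j+1}m=\tfrac12\int_0^\infty u_j\kappa_j''\quad(0\le j<k),\qquad\partial_jm=\tfrac12\int_0^\infty u_j''\kappa_j\quad(1\le j<k).$$
The functions $\kappa_j$ have Gaussian decay at $+\infty$, so integration by parts gives
$$\partial_1m=\tfrac12\kappa_0(0)>0,\qquad\partial_{j+1}m-\partial_jm=\tfrac12\big(u_j'\kappa_j-u_j\kappa_j'\big)(0).$$
Write $\ell(f)=f'(0)/f(0)$. It is enough to prove that $\ell(u_j)\ge\ell(\kappa_j)$ for $1\le j<k$.

(ii) *A common form for past and future.* Put $h_0=h_1/r$ and $r_j=h_{j+1}/h_j$. For $0\le j<k$, set
$$L_j(z)=e^{x^2/(2h_j)}u_j(x),\qquad R_j(z)=e^{x^2/(2h_{j+1})}\kappa_j(x),\qquad z=x\sqrt{1/h_j+1/h_{j+1}} .$$
We must show that $\ell(L_j)\ge\ell(R_j)$. Expanding the Gaussian kernels gives, up to positive constant factors,
$$L_j=\mathcal T_{\gamma_j}L_{j-1},\qquad R_{j-1}=\mathcal T_{\gamma_j}R_j,$$
where
$$\mathcal T_\gamma f(z)=\int_0^\infty e^{\gamma zw-w^2/2}f(w)\,dw,\qquad\gamma_j^2=\frac{r_j}{(1+r_j)(1+r_{j-1})}.$$
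When all ratios equal $r$, all $\gamma_j$ equal $\gamma:=\sqrt r/(1+r)<1/2$.

For positive functions, write $f\preceq g$ if $g/f$ is nondecreasing on $(0,\infty)$. When both are smooth and positive at zero, this implies $\ell(f)\le\ell(g)$.

Each operator $\mathcal T_{\gamma'}$ preserves this order, because its kernel is totally positive of order two [11]. Moreover $\mathcal T_{\gamma'}f\preceq\mathcal T_{\gamma''}f$ for $\gamma'\le\gamma''$, because the logarithm of $y\mapsto\int_0^\infty e^{yw-w^2/2}f(w)\,dw$ is increasing and convex.

(iii) *Upper bound for the future.* For $0<\gamma'<1/2$, the operator $\mathcal T_{\gamma'}$ is symmetric and Hilbert–Schmidt on
$$\mathcal H=L^2\big((0,\infty),e^{-z^2/2}dz\big).$$
It has a positive kernel and depends continuously on $\gamma'$.

By the Perron–Frobenius theorem for such kernels, its top eigenvalue is simple and strictly dominant, with a positive eigenfunction $\psi_{\gamma'}$. It follows that $\ell(\psi_{\gamma'})$ is continuous in $\gamma'$. It also follows that the normalized iterates $\mathcal T_{\gamma'}^n1$ converge to $\psi_{\gamma'}$ in $\mathcal H$, and hence pointwise after one more application of the operator.

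The function $R_{k-1}$ is decreasing, being a constant multiple of $\int_{-\infty}^0e^{xy/h_k-y^2/(2h_k)}dy$. The function $\psi_{\gamma'}$ is increasing. Thus $R_{k-1}\preceq\psi_{\gamma'}$. If all $\gamma_j\le\gamma'$, backward induction and (ii) give
$$\ell(R_j)\le\ell(\psi_{\gamma'})\qquad\text{for all }j.\tag{7.1}$$

(iv) *Strict lower bound for the past.* In this step all ratios equal $r$. Put $\alpha=r/(1+r)>1/2$ and $e_\alpha(z)=e^{\alpha z^2/2}$. Completing the square gives
$$\mathcal T_\gamma(e_\alpha f)(z)=C\,e_\alpha(z)\,\mathbb E\big[f(z')\mathbf 1_{\{z'>0\}}\big],\qquad z'=\sqrt r\,z+\sqrt{1+r}\,\xi,\tag{7.2}$$
where $\xi$ is standard normal.

Hence $\mathcal T_\gamma^ne_\alpha$ is proportional to $e_\alpha v_n$, where $v_n(z)$ is the probability that the chain $z\mapsto z'$ stays positive for $n$ steps. The $n$th position of this chain, divided by $r^{n/2}$, is a Gaussian random walk with summable variances. So $v_n$ decreases to a positive nondecreasing function $v_\infty$.

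Since $1\preceq e_\alpha$, we have $\mathcal T_\gamma^n1\preceq e_\alpha v_n$. In the limit, $\psi_\gamma\preceq e_\alpha v_\infty$. These two functions are not proportional, because $\alpha>1/2$ implies $e_\alpha v_\infty\notin\mathcal H$.

Now $\ell(\mathcal T_\gamma f)$ is $\gamma$ times the mean of the probability density proportional to $f(w)e^{-w^2/2}$. Reweighting a density by a nonconstant nondecreasing function strictly increases its mean. Therefore $\lim_n\ell(\mathcal T^n_\gamma e_\alpha)>\ell(\psi_\gamma)$. Fix $N\ge1$ such that
$$\ell(\mathcal T_\gamma^Ne_\alpha)>\ell(\psi_\gamma).\tag{7.3}$$

The function $L_0$ is proportional to $ze_\alpha(z)$. By (7.2), $\mathcal T_\gamma L_0/L_0$ is proportional to $\mathbb E[(\sqrt r+\sqrt{1+r}\,\xi/z)_+]$, which decreases in $z$. Thus $\mathcal T_\gamma L_0\preceq L_0$, and
$$\mathcal T_\gamma^Ne_\alpha\preceq\mathcal T_\gamma^NL_0\preceq L_j\qquad(1\le j\le N).\tag{7.4}$$

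(v) *Perturbation.* Return to general ratios. For $j\le N$, the number $\ell(L_j)$ is a continuous function of $r_1,\dots,r_j$. By (7.4), it is at least $\ell(\mathcal T_\gamma^Ne_\alpha)$ when these ratios all equal $r$.

For $j>N$, replace the nondecreasing function $u_{j-N}$ by $1$. By order preservation, this can only decrease $\ell(L_j)$. The resulting lower bound is one fixed continuous function of $r_{j-N},\dots,r_j$, and it equals $\ell(\mathcal T_\gamma^Ne_\alpha)$ when these all equal $r$.

Only finitely many continuous functions are involved, and in (7.1) we may take $\gamma'\to\gamma$ as $\eta\to0$. By the strict inequality (7.3), there is $\eta>0$, independent of $j$ and $k$, for which $\ell(L_j)>\ell(R_j)$. ∎
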